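\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SL}{\mathcal{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ntime}[1]{\mathbf{NTIME}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Periodicity in tilings of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeandel and Vanier proved that the sets of periods of tiling systems, all dimensions taken together, are the unary languages of $\mathbf{NP}$. We characterize these sets in each fixed dimension $d\ge2$, by linear-time cellular automata subject to an unambiguity condition. The resulting class lies between $\ntime{n^{d-1}}$ and $\ntime{n^d}$, and grows strictly with $d$. In dimension two we also characterize the families of period lattices.
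\end{abstract}

\section*{Introduction}

A tiling system describes colorings of $\ZZ^d$ by finitely many local constraints. Since the work of Wang \cite{Wang} and Berger \cite{Berger}, it has been known that such constraints can compute. Several conjugacy invariants of tiling systems have accordingly been described in computational terms, the best known being the entropy \cite{HM}.

For the set of periods, this was done by Jeandel and Vanier \cite{JV09,JV15}: a set of integers is the set of periods of a tiling system if and only if, written in unary, it belongs to $\mathbf{NP}$. The dimension depends on the set, as a machine running in time $n^c$ is encoded in dimension $2c$. They point out in \cite{JV15} that an exact statement is hard to give in dimension two, and we know of none in any fixed dimension $d\ge 2$.

We give such a statement for every $d\geq2$. One might expect a period cube, which has $n^d$ sites, to hold an arbitrary non-deterministic computation of that size. But neighboring cubes share only $O(n^{d-1})$ bits. If one boundary can be filled in two ways, the fillings can be chosen independently, and longer periods appear. We show that this is the only obstruction: once $O(n^{d-1})$ bits have been guessed, the computation must be \emph{unambiguous}, unless all multiples of $n$ are periods. We deduce that dimension $c+1$ suffices for time $n^c$, and that every additional dimension gives new sets of periods.

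In the plane we go further and treat arbitrary lattices of periods, not only square ones. For the subgroups of finite index of $\ZZ^2$, this answers Bitar's question \cite{Bitar} of which families of subgroups occur as stabilizers.

Apart from \cite{JV09,JV15}, the closest work is that of Bertoni, Goldwurm and Lonati \cite{BGL}, who characterize the sizes of the bordered rectangles that a tiling system can fill. There the rectangle has no neighbors and no minimality has to be checked. From \cite{JV09} we borrow the use of a grid forced by a deterministic aperiodic background, and its synchronization by signals. Other borrowed ideas are credited where they are used.

\section{Tilings, periods and exchanges}

Throughout, $d\ge2$, the canonical basis of $\ZZ^d$ is $e_1,\dots,e_d$, and $|\cdot|$ is the maximum norm. A \emph{tiling system} $\tau$ consists of a finite set $T$ of tiles and finitely many forbidden finite patterns. A \emph{tiling} is a map $x:\ZZ^d\to T$ avoiding these patterns. Its \emph{periods} form the group
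\[\Per(x)=\{t\in\ZZ^d : x(\cdot+t)=x\}.\]
If this group has finite index, $x$ is \emph{periodic} and $\Per(x)$ is a \emph{period lattice} of $\tau$. The least $n\geq 1$ with $n\ZZ^d\subseteq\Per(x)$ is then the \emph{eigenperiod} of $x$, as in \cite{JV09}. If $\Per(x)=n\ZZ^d$, then $n$ is the \emph{strong period} of $x$, as in \cite{JV15}.

After replacing each tile by the pattern around it, we may assume that the constraints involve only adjacent sites $z$, $z+e_i$. This \emph{recoding} preserves periods.

We will use a result of Kari \cite{Kari}, stated here up to a reflection: there is a set of Wang tiles which tiles the plane, has no periodic tiling, and in which a tile is determined by its west and south colors.

Exchanging two patterns with the same border is a classical way to destroy periods. We need it in the following form.

\begin{lemma}\label{exchange}
Let $x\ne x'$ be colorings of a finite abelian group, and let $\Delta$ be the set where they differ.
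\begin{enumerate}[i)]
\item Let $t$ be a period of $x$ and $t'$ a period of $x'$, with $\Delta+t$ and $\Delta+t'$ disjoint from $\Delta$. Then $x'(z+t+t')=x(z)$ and $x(z+t+t')=x'(z)$ for all $z\in\Delta$. In particular $t+t'\neq0$ and $\Delta+t+t'=\Delta$.
\item If every nonzero element has a multiple $s$ with $(\Delta+s)\cap\Delta=\emptyset$, then $x$ or $x'$ has no nonzero period.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), we have $x'(z+t+t')=x'(z+t)=x(z+t)=x(z)$, and symmetrically. For ii), if both colorings have nonzero periods, i) applies to multiples $t,t'$ of them. Then $t+t'\ne0$, yet all its multiples preserve $\Delta$.
\end{proof}

To find such multiples, we use the fact that every nontrivial finite subgroup of $\mathbb R/\ZZ$ meets $[1/3,2/3]$.

\section{Cellular automata and Turing machines}

By an \emph{automaton} we mean a non-deterministic cellular automaton of dimension $d-1$ working in linear time. It has a finite set of states, some of which are input letters and some accepting, and a time constant $c$. An input of size $n$ is a $(d-1)$-dimensional cube of input letters of side $n$, surrounded by a border symbol. At each step, every cell chooses its next state from a possibly empty set, which depends on the states at distance at most $1$. A run has exactly $cn$ steps, and is accepting if all cells end in accepting states.

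The size $n$ is \emph{accepted} if some input of size $n$ has an accepting run. It is \emph{ambiguous} if some input of size $n$ has two accepting runs. An automaton with no ambiguous size is \emph{unambiguous}.

In proofs, a static version is more convenient. In the torus $(\ZZ/n\ZZ)^d$, the hyperplane $z_i=0$ is \emph{wall} $i$, and wall $d$ is the \emph{floor}. A \emph{checker} is a local rule for colorings of these tori, which may use the positions of the walls within its radius. A coloring that obeys it is a \emph{solution}. The size $n$ is accepted if it has a solution, and ambiguous if two distinct solutions agree on all walls.

\begin{lemma}\label{convert}
An automaton can be turned into a checker, and conversely, with the same accepted sizes and no new ambiguous size.
\end{lemma}
\begin{proof}
Given an automaton, write on the hyperplane $z_d=j$ its configurations from time $cj$ to time $c(j+1)$. Solutions correspond to accepting runs, and the input is on the floor.

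Given a checker, add for each $i<d$ a layer which is constant along $e_i-e_d$ and equals the solution on wall $i$. The floor now determines the original solution on all walls. Recode so that constraints involve only adjacent sites. Then add for each $i\le d$ a copy of wall $i$ which is constant along $e_i$, so that constraints between $z_i=n-1$ and $z_i=0$ can be checked at $z_i=n-1$.

The automaton takes the floor as input. At each step it checks the current hyperplane and guesses a compatible next one. Instead of guessing, a cell compatible with its copy of the floor may enter an accepting state, which has no successor. With $c=1$, accepting runs correspond bijectively to solutions.
\end{proof}

We will use the following operations on checkers without comment. A layer constant along an axis is determined by a wall, and a wall can be copied to the floor as above. The disjunction of the bits of a line, or of the whole torus, is computed by partial disjunctions starting from the walls. The layers added for these purposes are determined by the data. Checkers can be combined by disjoint union. Finally, a rule of large radius can accept or reject each small size at will, without ambiguity, so we may always assume that $n$ is large.

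All our Turing machines have several tapes. The next lemma fits $n^{d-1}$ steps in a cube of side $n$. Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV} give a related simulation, by sorting, on arrays of processors with words of logarithmic size. Here each site has bounded memory, and we must control ambiguity.

\begin{lemma}\label{verifier}
Let $P$ be a language accepted by a non-deterministic Turing machine in linear time. There is a checker with no ambiguous size and a distinguished layer, such that the words read in lexicographic order on the floor of this layer, in the solutions of size $n$, are exactly the words of $P$ of length $n^{d-1}$.
\end{lemma}
\begin{proof}
Call \emph{line} a line of the floor in direction $e_1$, and \emph{slice} the square above it in direction $e_d$. A slice can run a deterministic linear-time machine on $O(n)$ symbols stored in its line. Indeed, replace each tape by two stacks, and store each stack along a row, with its top at $z_1=0$. Each push or pop is broadcast along the row, which shifts accordingly. A site holds boundedly many symbols and a row performs boundedly many steps. For $d=2$ this proves the lemma, the non-deterministic choices being written on the floor.

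Let $d\ge3$. By a theorem of Book and Greibach \cite{BG}, $P$ is accepted by a non-deterministic machine in real time, that is, reading one letter at each step. Replace its tapes by stacks, and cut its computation into phases of $n$ steps, one for each line. A line knows its \emph{name} $(z_2,\dots,z_{d-1})$ in unary, from layers marking the hyperplanes $z_1=z_i$.

Represent each stack by a buffer of at most $3n$ symbols lying on top of a linked list of \emph{pages} of $n$ symbols. A page is referred to by the name of the phase that created it. At the start of a phase, if the buffer has fewer than $n$ symbols, the top page, if any, is moved into it. If it has more than $2n$, its bottom $n$ symbols become a new page. The $n$ steps of the phase then use only the buffers.

A phase thus receives and produces boundedly many records of size $O(n)$: a summary (state, buffers, names of the top pages), and at most one page per stack. Each record is used at most once. Write on each line the choices of its phase, its incoming records, and its outgoing records, the latter stamped with its name. The slice checks that the incoming summary bears the name of the preceding line, that the incoming pages it needs bear the required names, and that the outgoing records are correct. The first phase starts from the initial configuration, and the last must accept.

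It remains to check that, for each kind of record, the incoming ones are a permutation of the outgoing ones, blank or unused records included. By induction on the phases, this guarantees a correct computation. The lines form a grid of dimension $d-2$ and side $n$. Every permutation of this grid is a product of at most $2dn$ rounds of disjoint transpositions of neighbors \cite{ACG}. Let the outgoing records travel along $e_d$, with $2d$ rounds per hyperplane, and compare the result with the incoming records. The transpositions are described by a layer constant along $e_1$, hence by wall $1$. Everything else is determined by this layer and the floor.
\end{proof}

A machine added to a checker in this way will be called its \emph{verifier}. We use two facts about verifiers. All occurrences of one word in another can be found in linear time \cite{FP}, hence so can all rotations that carry one word to another. Also, $q\le n^{d-1}$ given positions of the floor can be read in time $O(n^{d-1})+q\log^{O(1)}n$: sort them, and make one pass while counting down the gaps.

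\section{Sets of periods in dimension $d$}

\begin{definition}
$\TT_d$ is the class of the sets of eigenperiods of $d$-dimensional tiling systems.
\end{definition}

We identify $L\subseteq\NN^*$ with the unary language $\{1^{n-1}:n\in L\}$, and restrict time classes to such languages. The theorem of Jeandel and Vanier then reads $\bigcup_d\TT_d=\mathbf{NP}$. We will refine it as follows.

\begin{theorem}\label{sandwich}
For all $d\ge2$, $\ntime{n^{d-1}}\subseteq\TT_d\subseteq\ntime{n^d}$. In particular, every finite intersection of sets of $\TT_d$ belongs to $\TT_{d+1}$.
\end{theorem}

\begin{theorem}\label{strict}
For all $d\ge2$, $\TT_d\subsetneq\TT_{d+1}$.
\end{theorem}

Both are consequences of the exact description of $\TT_d$ given in the next section.

\section{$\TT_d$ and cellular automata}

\begin{theorem}\label{main}
For $d\ge2$ and $L\subseteq\NN^*$, the following are equivalent:
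\begin{enumerate}[i)]
\item $L\in\TT_d$;
\item $L$ is the set of strong periods of a $d$-dimensional tiling system;
\item $L$ is the set of sizes accepted by an automaton of dimension $d-1$, and $L$ contains all multiples of the ambiguous sizes of this automaton.
\end{enumerate}
\end{theorem}

By Lemma~\ref{convert} we may use checkers in iii). The theorem follows from the next two lemmas.

\begin{lemma}\label{direct}
The set of eigenperiods and the set of strong periods of a $d$-dimensional tiling system both satisfy iii).
\end{lemma}
\begin{proof}
Let $L$ be either set. Put $G=(\ZZ/n\ZZ)^d$ and $m=\lceil n/4\rceil$. Let $\Gamma$ be the union of the hyperplanes $z_i=a$, for $1\le i\le d$ and $a\in\{0,m,2m,3m\}$. Call $n$ \emph{flexible} if two distinct tilings of $G$ agree on $\Gamma$.

The complement of $\Gamma$ consists of boxes with sides less than $n/4$. If $n$ is flexible, one such box can be refilled in some tiling $x$ of $G$. Lift $x$ to $(\ZZ/kn\ZZ)^d$, and refill only one copy of the box. Lemma~\ref{exchange}~ii) applies to these two tilings. Hence $kn$ is a strong period, and thus an eigenperiod, for all $k\geq1$.

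A first checker guesses two tilings of $G$, and checks that they agree on $\Gamma$ and differ somewhere. The position of $\Gamma$ is checked by a verifier. It accepts exactly the flexible sizes.

We build a second checker, which guesses one tiling $x$ of $G$, with these properties:
\begin{itemize}
\item it accepts only elements of $L$, and accepts all those that are not flexible;
\item the restriction of $x$ to $\Gamma$ is copied to the floor;
\item all other layers are determined by $x$ and the walls.
\end{itemize}
By the last two properties its ambiguous sizes are flexible. The union of the two checkers will therefore prove the lemma.

The strong period of $x$ is $n$ if and only if no $t\in G$ of prime order is a period. Its eigenperiod is $n$ if and only if, for each prime $p\mid n$, some $t$ of order $p$ is not a period. A \emph{witness} for $t$ is a pair $z,z+t$ with $x(z)\ne x(z+t)$. The difficulty is that the floor can receive only a small part of $x$.

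\medskip\noindent\emph{Probes.}
A probe in direction $i$ consists of a subset $Q$ of wall $i$, carried along $e_i$; a program in $\{\mathrm{read},\mathrm{shift},\mathrm{wait}\}^n$, indexed by $z_i$; and a \emph{belt}. The belt is an array of the shape of a wall, initially blank, updated as $z_i$ goes from $0$ to $n-1$. A read copies the current hyperplane of $x$ onto the positions of $Q$. A shift rotates the belt by one unit along a fixed axis. The set $Q$, the program and the final belt are copied to the floor.

A probe with full $Q$ and a single read gives the verifier a whole hyperplane of $x$. We use this for $\Gamma$ and for boundedly many other hyperplanes.

A probe that reads at most $\sqrt n$ sites in all can also be decoded. The verifier lists these sites, computes their final positions on the belt, checks that these are distinct, and looks them up.

\medskip\noindent\emph{Small primes.}
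Let $\varepsilon=1/(10d)$, and consider the primes $p\mid n$ with $p\le n^\varepsilon$. At most $n^{(d+1)\varepsilon}$ elements $t$ have such an order. Suppose that $n$ is not flexible. If $t$ is not a period, then $x$ and $x(\cdot+t)$ differ on $\Gamma$, so $t$ has a witness with $z\in\Gamma$. Choose one for each such $t$. For each of the chosen sites, some coordinate $z_i$ belongs to one of the sets
\[J_a=\{a+kn/p \bmod n : k\in\ZZ,\ p\mid n \text{ prime},\ p\le n^\varepsilon\},\qquad a\in\{0,m,2m,3m\}.\]
The set $J_a$ has at most $n^{2\varepsilon}$ elements, at mutual distances at least $n^{1-2\varepsilon}\geq n^{0.9}$.

We use one probe for each pair $(i,a)$. It reads at the heights in $J_a$, and $Q$ is the projection of all chosen sites. Before each read, we shift the belt until no stored value lies in $Q$. This excludes at most $|J_a||Q|^2\le4n^{(2d+4)\varepsilon}\le4n^{0.4}$ amounts of shift, so there is enough time. Fewer than $\sqrt n$ sites are read. The verifier finds the required witnesses among them.

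\medskip\noindent\emph{Large primes.}
At most $10d$ primes $p>n^\varepsilon$ divide $n$. For eigenperiods, one witness per prime suffices, and it lies in two hyperplanes.

For strong periods, fix $p$ and $i$, and let $F=\{f\in G: pf=0,\ f_i=0\}$, a vector space of dimension $d-1$ over $\ZZ/p\ZZ$. We must exclude the periods $(n/p)e_i+f$ with $f\in F$. This is enough, since every element of order $p$ has a multiple of this form for some $i$.

Given a list of heights $a$, let $U$ be the superposition of the hyperplanes $z_i=a$ of $x$, and $V$ that of the hyperplanes $z_i=a+n/p$. Suppose that $x$ has no nonzero period. Then $d-1$ heights can be chosen so that $U$ has no nonzero period in $F$, since each new height can lower the dimension of the space of such periods. At most one $f\in F$ then satisfies $V(\cdot+f)=U$, and one more height rules it out.

The verifier receives $U$ and $V$. It guesses a row $\rho$ of $U$, and checks that it is not invariant under rotation by $n/p$. Such a row exists by the choice of $U$. As $p$ is prime, each row of $V$ matches $\rho$ under at most one rotation by a multiple of $n/p$, which string matching finds. This leaves at most $n^{d-2}$ candidates $f$. For each of them the verifier guesses a position where $V(\cdot+f)$ and $U$ differ, and it looks up all these positions together. The total time is $O(n^{d-1})$.
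\end{proof}

\begin{lemma}\label{construction}
If $L$ satisfies iii), there is a $d$-dimensional tiling system whose set of eigenperiods and set of strong periods are both $L$.
\end{lemma}
\begin{proof}
Take a checker for $L$, recoded so that its constraints involve only adjacent sites. The tiling system has four components.

\begin{itemize}
\item Component $W$ draws the walls. It has bits $f_1,\dots,f_d$, where $f_i$ depends only on $z_i$. Let $P_i\subseteq\ZZ$ be the set where $f_i=1$.

A bit $\gamma$ depends only on $z_1+\dots+z_d$. It equals $f_i$ at each site where $f_j=1$ for all $j\ne i$.

For each $i\ne j$ there is a bit $\eta_{ij}$. It is $0$ where $f_j=1$. It is $1$ at $z$ if $f_j(z+e_j)=1$ and $f_i(z+e_i)=0$. It has the same value at $z$ and at $z+e_i+e_j$, unless $f_i$ or $f_j$ is $1$ at the latter site.

\item Component $A$ carries Kari's tiles, and depends only on $z_1,z_2$. For $i=1,2$, the tiles at $z-e_i$ and $z$ must match unless $f_i(z)=1$.

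\item Component $M$ obeys the checker, with the walls given by the $f_i$.

\item Component $S$ synchronizes the walls. For each $i\ne j$ it has two layers, constant along $e_i$ and along $e_i+e_j$ respectively. Both equal $(A,M)$ where $f_i=1$.
\end{itemize}

Consider a periodic tiling. Because of $A$, some $P_j$ is nonempty, hence infinite. If some $P_i$ were empty, $\eta_{ij}$ would carry the value $0$ from one wall in direction $j$ to just before the next one, where it must be $1$. So all $P_i$ are infinite.

Let $R\subseteq\ZZ$ be the support of $\gamma$. Then $R=P_i+\sum_{j\ne i}a_j$ for all choices of $a_j\in P_j$. Thus each $P_i$ is a translate of $R$, and $R$ is invariant under $R-R$. After a translation, all $P_i$ equal $n\ZZ$ for some $n\ge1$. The rules then force $\eta_{ij}(z)=1$ exactly when $z_i\bmod n<z_j\bmod n$. Hence $W$ has period lattice $n\ZZ^d$.

On the walls in direction $i$, component $S$ makes $(A,M)$ invariant under $ne_i$ and $ne_i+ne_j$, hence under $n\ZZ^d$. It follows that $S$ is $n\ZZ^d$-periodic, and so is $A$ by determinism. It also follows that the cubes $nk+[0,n)^d$ of $M$ are solutions of the checker, all with the same walls. In particular $n\in L$.

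If $n$ is not ambiguous, these solutions coincide, and the period lattice is $n\ZZ^d$. If $n$ is ambiguous, the period lattice is contained in $n\ZZ^d$, so the eigenperiod is a multiple of $n$ and belongs to $L$.

Conversely, let $n\in L$. Repeat periodically a solution of size $n$ and an $n\times n$ square of Kari's tiles, and complete $W$ and $S$ as above. This is a tiling of strong period $n$.
\end{proof}

\begin{corollary}\label{extremes}
A set closed under taking multiples belongs to $\TT_d$ if and only if it is accepted by an automaton of dimension $d-1$. A set containing no $n\NN^*$ belongs to $\TT_d$ if and only if it is accepted by an unambiguous automaton of dimension $d-1$.
\end{corollary}

\section{$\TT_d$ and $\ntime{n^d}$}

\begin{proof}[Proof of Theorem~\ref{sandwich}]
If $L\in\ntime{n^{d-1}}$, the language $\{1^{n^{d-1}}:n\in L\}$ is accepted in linear time. Lemma~\ref{verifier} and Theorem~\ref{main} give $L\in\TT_d$.

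Conversely, one step of an automaton is simulated in time $O(n^{d-1})$: copy the configuration on $3^{d-1}$ tapes, offset the heads according to the neighborhood, and make one pass.

The last assertion holds because $\ntime{n^d}$ is closed under intersection.
\end{proof}

We will use \v Z\'ak's theorem \cite{Zak}: if $t_1,t_2$ are time-constructible and $t_1(n+1)=o(t_2(n))$, some unary language belongs to $\ntime{t_2}$ but not to $\ntime{t_1}$. Together with Theorem~\ref{sandwich}, it only separates $\TT_d$ from $\TT_{d+2}$. To gain the last dimension we combine padding with a folding, in the spirit of \cite{Borchert,JV09}.

\begin{proof}[Proof of Theorem~\ref{strict}]
The inclusion follows from Theorem~\ref{sandwich}. Suppose that $\TT_d=\TT_{d+1}$. Write $r=r(n)=\lceil\log_2(n+1)\rceil$, and take $L$ in $\ntime{(nr)^d}\setminus\ntime{n^d}$. The padded set $L'=\{n\,r(n):n\in L\}$ belongs to $\ntime{n^d}\subseteq\TT_{d+1}=\TT_d$. It has density zero. By Corollary~\ref{extremes}, it is accepted by a $d$-dimensional checker with no ambiguous size, whose constraints we take between adjacent sites.

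We simulate this checker at size $nr$ by a $(d+1)$-dimensional checker at size $n$. For $k\in[0,r)^d$, put the cube $nk+[0,n)^d$ in the hyperplane $z_{d+1}=\ell$, where $\ell=\sum_i k_ir^{i-1}$. For large $n$ we have $r^d<n$. The other hyperplanes are blank. Marks depending only on $z_{d+1}$ indicate whether $\ell<r^d$, and which digits $k_i$ are $0$ or $r-1$.

The next cube in direction $i$ lies in the hyperplane $\ell+s\bmod n$. Here $s=r^{i-1}$ if $k_i<r-1$, and $s=n-(r-1)r^{i-1}$ otherwise. For each of these two values, a belt starts as a copy of wall $i$ and travels along $e_i$, shifting by $-e_{d+1}$ during its first $s$ steps. At $z_i=n-1$ it shows the first face of the next cube, so the constraints between cubes can be checked. A verifier checks the marks and the programs of the belts.

The new checker accepts $L$. It has no ambiguous size, because the walls of the simulated torus lie in its own walls. Hence $L\in\TT_{d+1}=\TT_d\subseteq\ntime{n^d}$, a contradiction.
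\end{proof}

\section{Period lattices in the plane}

We now take $d=2$ and consider all \emph{lattices}, that is, all subgroups of finite index of $\ZZ^2$. Call a basis $(v,u)$ \emph{reduced} if $|v|\le|u|$ and $\det(v,u)\ge|v||u|/2$. By Gauss reduction, every lattice has such a basis. We write
\[w=|v|,\qquad h=w\lceil|u|/w\rceil,\qquad N=\det(v,u).\]
For a reduced basis, $wh/4\le N\le2wh$.

Fix a constant $C$. If $N\le2^{Cw}$, the basis can be written in binary on $w$ cells, with boundedly many bits per cell. A one-dimensional automaton \emph{works on $(v,u)$} as follows. Its input has $w$ cells and two tracks; the first holds $(v,u)$ and the second is arbitrary. Its runs have $ch$ steps. Accepted and ambiguous bases are defined as before. A basis is \emph{strongly ambiguous} if there are two accepting runs on the same input in which the first cell goes through the same states.

\begin{theorem}\label{lattices}
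A family $\SL$ of lattices is the family of period lattices of a two-dimensional tiling system if and only if it satisfies both conditions below.
\begin{enumerate}[a)]
\item For every $C$ there is an automaton such that, for every reduced basis $(v,u)$ with $\det(v,u)\le2^{C|v|}$:
\begin{itemize}
\item $(v,u)$ is accepted if and only if $\gen{v,u}\in\SL$;
\item if it is ambiguous, then $\gen{v,ku}\in\SL$ for all $k\ge1$;
\item if it is strongly ambiguous, then $\SL$ contains all sublattices of $\gen{v,u}$.
\end{itemize}
\item There are a constant $C_0$ and a set $\GG$ of pairs $(v,H)$, where $H$ is a lattice of index at most $2^{C_0|v|}$ containing $v\neq 0$, with the following properties. The set $\GG$ is accepted in non-deterministic space $O(|v|)$, with $H$ given by its Hermite basis in binary. Whenever $\det(v,u)>2^{C_0|v|}$, we have $\gen{v,u}\in\SL$ if and only if $u\in H$ for some $(v,H)\in\GG$.
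\end{enumerate}
\end{theorem}

We first need a version of Lemma~\ref{exchange} for bands. Given any basis $(v,u)$ of a lattice $\Lambda$, the \emph{height} of $\alpha v+\beta u$ is $\beta\bmod1$. A \emph{line} is now a nonempty set formed by all points of $\ZZ^2/\Lambda$ of a given height. A line is \emph{special} for $x$ if $v/2\notin\ZZ^2$, or if $x$ is not $v/2$-periodic on it.

\begin{lemma}\label{band}
Let $x\ne x'$ be $\Lambda$-periodic, and differ only at heights in an interval $I$ of length less than $1/3$. Suppose that $x$ has no period $v/p$ with $p$ prime. Suppose also that $x$ has no period of order $2$ modulo $\Lambda$, or that it has a special line with height outside $I\cup(I+1/2)$. Then $\Lambda$ is the period lattice of $x$ or of $x'$.
\end{lemma}
\begin{proof}
Work in $\ZZ^2/\Lambda$. The elements of height $0$ form a cyclic group $F$, in which $x$ has no nonzero period. Suppose that $x$ has a nonzero period $t$. We may take its height in $[1/3,2/3]$. Then $x'$ has no nonzero period $f\in F$: take a line on which $x$ is not $f$-periodic, and note that this line or its translate by $t$ has height outside $I$.

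Suppose that $x'$ also has a nonzero period $t'$, which we may again take of height in $[1/3,2/3]$. By Lemma~\ref{exchange}~i), both $t'+t$ and $t'-t$ preserve $\Delta$, so they lie in $F$. Hence $2t\in F$, so $2t=0$, and $t$ has height $1/2$. We are thus in the case of a special line.

The element $f=t+t'$ exchanges the values of $x$ and $x'$ on $\Delta$, so its order is even. Thus $v/2$ belongs to $\ZZ^2$ and is a multiple of $f$. But on the special line,
\[x(z+f)=x'(z+f)=x'(z+t)=x(z+t)=x(z),\]
a contradiction.
\end{proof}

The next three lemmas prove Theorem~\ref{lattices}.

\begin{lemma}
The family $\SL$ of period lattices of a tiling system satisfies a).
\end{lemma}
\begin{proof}
We use checkers on $\ZZ/w\ZZ\times\ZZ/h\ZZ$, with $(v,u)$ written on row $0$. The conversion of Lemma~\ref{convert}, without its diagonal layers, gives an automaton. If a basis is ambiguous for it, two solutions agree on row $0$. If it is strongly ambiguous, two solutions agree on row $0$ and column $0$. For each $w$ only finitely many bases are concerned, so we assume that $w$ is large.

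As in Lemma~\ref{verifier}, we have a verifier with space $O(w)$ and time $O(h)$, whose $O(w)$ guesses are on row $0$. Note that $\log h=O(w)$. A number $j$ written in binary on row $0$ can mark row $j$, through a counter decremented above it. A marked row can be copied to row $0$. We write the factorization of $N$ on row $0$. It is checked by trial division if $h\ge w^2$, and by a polynomial-time primality test \cite{AKS} otherwise.

\medskip\noindent\emph{Coordinates.}
Let $\Lambda=\gen{v,u}$ and, with coordinatewise rounding,
\[\varphi(i,j)=\lfloor iv/w\rfloor+\lfloor ju/h\rfloor .\]
Its increments $\delta_1(i),\delta_2(j)\in\{-1,0,1\}^2$ are computed by layers determined by the input. Row $j$ holds $u$, $h$ and $r_j=ju\bmod h$ in binary. It checks, with carries, that $0\le r_j<h$ and $r_j+u=r_{j+1}+h\delta_2(j)$, where $r_0=0$. The columns do the same for $v$ and $w$.

A point $\alpha v+\beta u$ of $\ZZ^2$ is within distance $4$ of the image of its \emph{home} $(\lfloor\alpha w\rfloor,\lfloor\beta h\rfloor)$. Since the basis is reduced, adjacent points have homes within an absolute distance $K_1$. The \emph{code} of a $\Lambda$-periodic tiling $x$ stores at $(i,j)$ the pattern of $x$ of radius $K=2K_1+4$ around $\varphi(i,j)$. Being a code is a local condition, because cells with overlapping patterns are at bounded distance.

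Let $\Gamma_1$ consist of the columns $k\lceil w/4\rceil$ for $0\le k\le 3$. Let $\Gamma_2$ consist of the rows $k\lceil h/4\rceil$ for $0\le k\le3$, and of a fifth row $j_0$, whose index is guessed on row $0$. Suppose that two codes agree on $\Gamma=\Gamma_2$, or on $\Gamma=\Gamma_1\cup\Gamma_2$. We can use one tiling at the points whose home is in a given component of the complement of $\Gamma$, and the other tiling elsewhere. The result is a tiling, since two adjacent points treated differently both lie in a pattern stored on $\Gamma$.

Call the basis \emph{flexible} if two distinct codes agree on $\Gamma_1\cup\Gamma_2$ for some $j_0$. We then get two tilings that differ only where $\alpha$ and $\beta$ lie, modulo $1$, in intervals of length less than $1/4$. Given a sublattice $\Lambda'\subseteq\Lambda$, make this change in only one copy modulo $\Lambda'$. Lemma~\ref{exchange}~ii) applies. Indeed, an element of $\Lambda\setminus\Lambda'$ moves this copy to another one, and an element outside $\Lambda$ has a multiple with $\alpha$ or $\beta$ in $[1/3,2/3]$ modulo $1$. So all sublattices of $\Lambda$ belong to $\SL$.

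\medskip\noindent\emph{The checkers.}
We take the union of three checkers.
\begin{enumerate}[(1)]
\item The first guesses two codes showing that the basis is flexible.
\item The second guesses codes of tilings $x\ne x'$ that agree on $\Gamma_2$. It certifies that $x$ has no period $v/p$, and no period of order $2$ modulo $\Lambda$.
\item The third guesses the code of one tiling $x$, and certifies that $\Per(x)=\Lambda$.
\end{enumerate}
In (2) and (3), the codes on $\Gamma_2$ are copied to row $0$, and those on $\Gamma_1$ to column $0$. If $v/2\in\ZZ^2$, the verifier also guesses a point $z$ with home in row $j_0$, and checks that $x(z)\ne x(z+v/2)$. All other layers will be determined by the codes and row $0$.

Suppose that (2) accepts. We may assume that $x$ and $x'$ differ only in the band between two consecutive rows of $\Gamma_2$, and Lemma~\ref{band} gives $\Lambda\in\SL$. For $k\ge2$, change only one of the $k$ copies of the band modulo $\gen{v,ku}$, and let $I$ be its interval of heights for the basis $(v,ku)$. There is a special line outside the original band. Its $k$ copies avoid $I$, and at most one of them lies in $I+1/2$. So $\gen{v,ku}\in\SL$, again by Lemma~\ref{band}.

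If two solutions of (3) agree on row $0$, their tilings have the properties required in (2), with the same conclusion. If two solutions of (2) or of (3) agree on row $0$ and column $0$, the basis is flexible. This proves both conditions on ambiguity.

It remains to describe certificates that succeed when $\Lambda\in\SL$ and the basis is not flexible. Take $x$ with $\Per(x)=\Lambda$, and a suitable $j_0$.

\medskip\noindent\emph{Certificates for (2).}
Translating $x$ by $v/p\in\ZZ^2$ rotates its code by $w/p$ columns. As the basis is not flexible, this changes the code on $\Gamma_1\cup\Gamma_2$. Carry each column of $\Gamma_1$ along $e_1$, and record on row $0$ which columns differ from it. With these bits, and with string matching on the rows of $\Gamma_2$, the verifier excludes all $v/p$. There are at most three elements of order $2$, and witnesses for them are found in six further rows. So (2) accepts if some other code agrees with that of $x$ on $\Gamma_2$.

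\medskip\noindent\emph{Certificates for (3).}
Otherwise, for each $t\notin\Lambda$, the codes of $x$ and $x(\cdot+t)$ differ on some row $a(t)$ of $\Gamma_2$. The $v/p$ are excluded as above. Every other subgroup of prime order of $\ZZ^2/\Lambda$ is generated by some
\[t=(u+kv)/p\in\ZZ^2,\qquad p\mid N,\quad 0\le k<p .\]
For a given $p$ there is at most one such $k$, unless $v/p\in\ZZ^2$. So there are at most $\log_2N+w=O(w)$ such vectors, and we write the table of the $a(t)$ on row $0$.

The point $\varphi(i,a)+t$ is within distance $6$ of $\varphi(i+\lfloor kw/p\rfloor,\,a+\lfloor h/p\rfloor)$. As $i$ increases, their difference can be updated from $\delta_1$. Add a layer holding the \emph{extended code}, of radius $K+6$. From its row $a+\lfloor h/p\rfloor$, one pass computes row $a$ of the code of $x(\cdot+t)$. The other values of $k$ give rotations of the result by multiples of $w/p$, and string matching handles them together. Given that row, we can thus test all $t$ of order $p$ with $a(t)=a$, in time $O(w)+\log^{O(1)}h$ and space $O(w)$.

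For the boundedly many primes $p>h^{1/40}$, these rows are copied to row $0$. For the other primes and a fixed $a$, the rows $a$ and $a+\lfloor h/p\rfloor$ are at mutual distances at least $h^{0.95}-1$. There are two cases.
\begin{itemize}
\item If $h\ge w^2$, a deterministic machine starts at row $a$ with a copy of the data of row $0$, and goes once around the torus. Using a row counter, it waits for each of these rows in turn, copies it to a tape, and finishes the test before the next one arrives.
\item If $h<w^2$, there are at most $w^{1/20}$ such primes and $w^{1/10}$ vectors $t$. Each vector needs only one cell of the extended code. One probe for each $a$ collects these cells, as in Lemma~\ref{direct}, with at most $w^{1/4}$ shifts between reads. Its $O(w^{3/10})$ reads and shifts are listed in binary on row $0$, so its program is determined by row $0$.\qedhere
\end{itemize}
\end{proof}

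\begin{lemma}
The family $\SL$ of period lattices of a tiling system satisfies b).
\end{lemma}
\begin{proof}
We use a transfer graph, as in \cite{JV15}. Fix $v$, and call $\det(v,z)$ the \emph{level} of $z$. Levels of adjacent sites differ by at most $w$, and some $e\in\{\pm e_1,\pm e_2\}$ has level $w$. The band $B$ of levels in $[0,w)$ has $w$ points modulo $v$.

The vertices of the graph are the $M=|T|^w$ colorings of $B$ with period $v$. For $a\in\ZZ^2/\ZZ v$ of level in $(0,w]$, there is an edge $b\to b'$ labeled $a$ if $b$ on $B$ and $b'$ on $B+a$ agree on their overlap and together violate no constraint. Bi-infinite walks give $v$-periodic tilings, and such a tiling can be cut according to any sequence of labels. The \emph{displacement} of a walk is the sum of its labels.

For a vertex $b$ on a cycle, let $H_b$ be generated by $v$ and the displacements of the closed walks at $b$. Walks of length at most $2M$ suffice to generate it: in any closed walk, insert after each edge a shortest detour through $b$. These short walks have level at most $E=2Mw$. If $u_0$ is the displacement of one of them, then $\gen{v,u_0}$ has index at most $E$. So every element of $H_b/\gen{v,u_0}$ is a sum of fewer than $E$ short displacements. Completing with copies of $u_0$, we see that every element of $H_b$ of level at least $E^2$ is the displacement of a closed walk at $b$.

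Call $b$ \emph{rich} if both of the following hold:
\begin{itemize}
\item two closed walks at $b$ have the same labels but different sequences of vertices;
\item for each prime $p$ with $v/p\in\ZZ^2$, some vertex of the strong component of $b$ does not have period $v/p$.
\end{itemize}
Let $\GG$ consist of the pairs $(v,H)$ such that $H$ has index at most $E$ and $v\in H\subseteq H_b$ for some rich $b$. Richness is checked by reachability in the graph and in its product with itself. To check that $H\subseteq H_b$, write each generator of $H$ as a difference of displacements of two closed walks of length $2^{O(w)}$, guessed edge by edge. All this takes space $O(w)$.

Let $N=\det(v,u)>2^{C_0w}$, with $C_0$ large. Suppose that $\Per(x)=\gen{v,u}$. Two of the bands $B+je$, $0\le j\le M$, carry the same vertex $b$. After a translation, $x$ and $x(\cdot+je)$ both show $b$ on $B$, for some $1\le j\le M$. They are distinct because $Mw<N$. Cutting both with the same labels, of sum $u$, gives the first condition of richness and shows that $u\in H_b$. The second condition holds because no $v/p$ is a period of $x$.

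Conversely, let $b$ be rich and $u\in H_b$. Form a closed walk of displacement $u$ in three parts. The first is one of the two walks of the first condition, which can be taken of length at most $2M^2$. The second has length at most $2Mw$ and visits the vertices of the second condition. The third supplies the remaining displacement. The two choices for the first part give tilings that satisfy Lemma~\ref{band}. Indeed, the second part excludes the periods $v/p$ and provides a special line if one is needed, and the first two parts are short compared with $N$. Hence $\gen{v,u}\in\SL$.
\end{proof}

\begin{lemma}
A family $\SL$ satisfying a) and b) is the family of period lattices of a tiling system.
\end{lemma}
\begin{proof}
We first build a system $Y$ with rectangular blocks, then change coordinates. Choose $C\ge C_0+2$ large, and write $\Theta=2^{Cw}$.

\medskip\noindent\emph{Blocks.}
A \emph{block} is a $w\times h$ rectangle attached to a reduced basis $(v,u)$. There are two kinds.
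\begin{itemize}
\item In the first kind $N\le\Theta$, and the block holds an accepting run of the automaton given by a).
\item In the second kind $\Theta<N\le4\Theta$, and the input is $(v,H,u)$. The block checks that $u\in H$, and holds an accepting computation for $(v,H)\in\GG$. It is simulated with stacks, so all its choices are made in the first column. It fits for large $C$, since $h\ge\Theta/(2w)$.
\end{itemize}
Layers determined by the input compute $\delta_1,\delta_2$ as above, check the conditions on the basis, and check that the rectangle has size $w\times h$. The height is measured by a counter of $O(w)$ bits, which starts at $0$ on the bottom row, increases at each row, and may not overflow.

The system $Y$ has the components $W$, $A$ and $S$ of Lemma~\ref{construction}, with $S$ synchronizing only $A$. In a periodic tiling they draw a grid of some mesh $w$, and have period lattice $w\ZZ^2$. Some horizontal walls are marked. Together with the vertical walls, they delimit rectangles which must be blocks. The counters force marked walls to occur.

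By signals as in component $S$, we require that all blocks have the same kind, and that horizontally adjacent blocks have the same input and the same first column. Vertically adjacent blocks must have the same input if they are of the first kind, and the same $(v,H)$ if they are of the second.

For a periodic tiling $y$ of $Y$, summing the increments $\delta_1,\delta_2$ defines a map $\varphi_y:\ZZ^2\to\ZZ^2$ with $\varphi_y(0)=0$. It is additive on $\Per(y)$. We claim that the lattices $\varphi_y(\Per(y))$ are exactly those of $\SL$.

With blocks of the first kind, $\varphi_y(\Per(y))$ is a sublattice of $\gen{v,u}\in\SL$. If the basis is not ambiguous, all blocks are equal, and it is $\gen{v,u}$. If the basis is not strongly ambiguous, horizontally adjacent blocks are equal, and it is some $\gen{v,ku}$. In all cases it belongs to $\SL$ by a). By repeating one block, we obtain every lattice of $\SL$ that has a reduced basis with $N\le\Theta$.

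With blocks of the second kind, horizontally adjacent blocks are equal. The lattice is $\gen{v,u_1+\dots+u_k}$ for consecutive blocks with bases $(v,u_i)$, and it belongs to $\SL$ by b).

Conversely, let $\gen{v,u}\in\SL$, with $(v,u)$ reduced and $N>\Theta$, and take $(v,H)\in\GG$ with $u\in H$. If $N\le4\Theta$, one block suffices. Otherwise choose $u_0\in H$ of level in $(\Theta,2\Theta]$, which is possible as $w2^{C_0w}\le\Theta$. Write $u=ku_0+u_1$, with $u_1$ of level in $(2\Theta,4\Theta]$. Adding multiples of $v$ brings $u_0$ and $u_1$ to the form $\alpha v+(N'/w)e$, with $|\alpha|\le1/2$ and $N'>\Theta\ge2w^2$. Both bases $(v,u_0)$ and $(v,u_1)$ are then reduced. Repeating $k$ blocks $(v,u_0)$ followed by one block $(v,u_1)$ gives exactly $\gen{v,u}$. This proves the claim.

\medskip\noindent\emph{Change of coordinates.}
For periodic $y$, every point is within distance $4$ of the image of $\varphi_y$. Moreover, there is an absolute constant $K'$ such that
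\[|\varphi_y(z)-\varphi_y(z')|\le9\quad\Longrightarrow\quad|z-z'|\le K'.\]
Indeed, up to an error $O(w)$, the level of $\varphi_y(i,j)$ depends only on $j$, and increases at rate $N/h\ge w/4$ in each block. This bounds the difference of the second coordinates, and then that of the first.

We now encode $\varphi_y$ by local rules, following Cohen's treatment of quasi-isometries \cite{Cohen}. A tile of the final system $X$ is a list of at most $(K'+1)^2$ \emph{tokens}. A token carries a tile of $Y$ and four pointers to tokens at distance at most $1$. The rules are:
\begin{itemize}
\item The pointers describe two commuting permutations $\sigma_1,\sigma_2$ of the tokens, and their inverses. The map $\sigma_i$ moves a token by its $\delta_i$. The rules of $Y$ hold along this action $\sigma$ of $\ZZ^2$.
\item Every site is within distance $4$ of a token.
\item Two tokens at distance at most $9$ are related by some $\sigma^z$ with $|z|\le K'$. From a token to a later one in the same list, $z$ must be lexicographically positive.
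\end{itemize}
A periodic $y$ gives a tiling $X(y)$, in which the token $z$ is placed at $\varphi_y(z)$.

In any tiling of $X$, the action is transitive, and the number of tokens reached from a given one with $|z|\le r$ grows quadratically in $r$. A proper quotient of $\ZZ^2$ has at most linear growth, so the action is free. The tiling is therefore a translate of $X(y)$ for some tiling $y$ of $Y$, with $\varphi_y$ defined as before.

If $z\in\Per(y)$, then $\varphi_y(z)$ is a period of $X(y)$. Conversely, a period of $X(y)$ permutes the tokens and commutes with $\sigma$, so it acts as $\sigma^z$ for a unique $z$, which belongs to $\Per(y)$. Thus $\varphi_y$ is an isomorphism from $\Per(y)$ onto $\Per(X(y))$. In particular $X(y)$ is periodic exactly when $y$ is, and the period lattices of $X$ are those of $\SL$.
\end{proof}

\section*{Conclusion}

The sets of periods are now described exactly in every dimension $d\ge2$, and the families of period lattices in dimension two. In both cases, any choice that neighboring periods cannot agree on must be paid for by additional periods.

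Some questions remain. At least one of the inclusions $\TT_d\subseteq\ntime{n^d}\subseteq\TT_{d+1}$ is strict, but we do not know which. We do not know whether $\TT_d$ is closed under intersection. If it is, every set of primes accepted by an automaton is accepted by an unambiguous one of the same dimension: intersect the set of its multiples with the primes, and apply Corollary~\ref{extremes}. Finally, Theorem~\ref{lattices} remains to be extended to higher dimensions and to stabilizers of infinite index.

\end{document}
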